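\documentclass[11pt]{amsart}
\usepackage[text={450pt,575pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\pair}{(X,\partial X)}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Deformations of an affine toric pair in a cone of degrees}
\author{Claude}
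\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an affine toric variety, not necessarily Gorenstein, with boundary $\partial X$. We construct the miniversal deformation of $\pair$ simultaneously in all degrees of a triangular cone. Such cones exist in every dimension. They include all rays and, for Gorenstein $X$, the cone spanned by the Gorenstein degree and any other relevant degree. Over every field, the normalization of each component of the reduced base is an affine space. In characteristic zero the components correspond to maximal towers of fibrewise Minkowski decompositions. This extends Filip's theorem on Gorenstein toric pairs from one ray of degrees to cones of arbitrary dimension.
\end{abstract}

\maketitle

\section{Introduction}

One way to construct Fano manifolds, and to test what mirror symmetry predicts about them, is to deform singular toric varieties. The local problem is to describe the miniversal deformation of an affine toric variety $X$, or of the pair $\pair$, where $\partial X$ is the reduced toric boundary, cf.\ \cite{CFP}. Let $X$ be given by a full-dimensional cone $\sigma\subset N_\RR$. The tangent space $T^1_{\pair}$ is graded by the dual lattice $M$. It is usually infinite-dimensional, so one works with a prescribed set of degrees.

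Altmann \cite{Alt1} solved the problem for isolated Gorenstein singularities, and his construction was carried over to other single degrees in \cite{AK}, \cite{ACF}. Suppose that $X$ is Gorenstein, so that $\sigma$ is the cone over a lattice polytope $P=\sigma\cap(R^*=1)$. For a face $G\subset P$ of positive dimension, let $B_G$ be the set of $m\in M$ which are equal to $1$ on $G$ and nonpositive at the other vertices of $P$. For one such $m$, Filip \cite[Theorem 1.1]{Fil1} constructed the miniversal deformation of $\pair$ in the degrees $-jm$, $j\ge1$. He matched the components of its reduced base with the maximal lattice Minkowski decompositions of $G$. In \cite{Fil3} he obtained such a theorem for every $X$ and every primitive $m$, for deformations of $X$ and, when $m\in\sigma^\vee$, of $(X,V(\chi^m))$.

All of these results concern one ray of degrees. Particular families involving several rays were constructed in \cite{Fil2} and \cite{FZ}; the latter paper uses them to show that terminal Gorenstein toric fourfolds are unobstructed.

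In this paper we determine the whole base, and all its components, for cones of degrees of arbitrary dimension. A \emph{cone of degrees} is the set $\Gamma$ of lattice points of a strongly convex rational polyhedral cone in $M_\RR$ that meets $-\sigma^\vee$ only in $0$. We put $\Gamma^+=\Gamma\setminus\{0\}$. We treat \emph{triangular} cones, the simplest of which are the \emph{aligned} ones (Definition \ref{def tri}). Lemma \ref{lem cones} gives the following supply.
\begin{itemize}
\item Every ray outside $-\sigma^\vee$ is aligned.
\item If $X$ is Gorenstein, every finite subset of $B_G$ spans an aligned cone.
\item If $X$ is Gorenstein, $R^*$ and any $m\notin-\sigma^\vee$ span a triangular cone.
\item For every $X$ there is a finite hyperplane arrangement in $M_\RR$ such that each cone of degrees spanned by elements of a flag of cells is triangular.
\end{itemize}

Our main result is the following.

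\begin{theorem}\label{th main}
Let $X$ be an affine normal toric variety without torus factors over a field $\kk$, and let $\Gamma$ be a triangular cone of degrees.
\begin{enumerate}
\item There is an explicit deformation of $\pair$, defined over $\ZZ$, which is miniversal in the degrees $-m$, $m\in\Gamma^+$, and universal among equivariant deformations in these degrees. Its base $\cB$ is affine of finite type.
\item The normalization of every irreducible component of $\cB_{\rm red}$ is an affine space.
\item If $\operatorname{char}\kk=0$, the components are in bijection with the maximal split Minkowski towers (Definitions \ref{def tower} and \ref{def order}).
\item If $\Gamma$ is aligned, then in every characteristic the components are in bijection with the maximal fibrewise Minkowski decompositions of $\sigma$ (Definition \ref{def fib}).
\end{enumerate}
\end{theorem}

A fibrewise decomposition splits off summands from all slices $\sigma\cap(v+\Gamma^\perp)$ at once, with multiplicities that are convex functions of $v$. A tower iterates this operation. In the aligned case we also determine the dimension of each component and decide whether it is smooth. For a cone spanned by elements of $B_G$, part (4) gives exactly the maximal Minkowski decompositions of $G$ (Corollary \ref{cor gor}); the case of one element is Filip's theorem. Even there a component can fail to be normal (Example \ref{ex hex}). Combining rays can create new components: in Example \ref{ex two} the base is irreducible for each of two rays, but reducible for the cone that they span.

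We do not treat cones that are not triangular, and so we do not describe the deformation space in all degrees. Also, for non-Gorenstein $X$ the boundary need not deform with $X$, so our functor differs from those of \cite{Fil3} already on a ray.

In Section \ref{sec mini} we regard deformations as filtered algebras, as in Pinkham's work \cite{Pin}, and put each of them into a unique piecewise linear normal form. This form is modelled on polyhedral divisors \cite{AH}, \cite{IV}. Its wall functions play the role of the edge polynomials of \cite{Fil1} and the slab functions of \cite{GS}. In Section \ref{sec towers} we attach a family to every Minkowski tower, iterating the Cayley type construction of \cite{Alt2}, \cite{Mav}, \cite{Pet}. We then recover a tower from every fibre; for one ray, decompositions are recovered from fibres in \cite{Fil3}. The components are classified in Section \ref{sec comp}.

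\section{Preliminaries}

\subsection{The setup}
We write $v(c)$ for the pairing of $v\in N_\RR$ with $c\in M_\RR$, and we identify the rays of $\sigma$ with their primitive generators. Let $S=\sigma^\vee\cap M$ and $S^\circ=\operatorname{int}(\sigma^\vee)\cap M$. Then $X=\spec\kk[S]$, and the ideal of $\partial X$ is spanned by the $\chi^c$ with $c\in S^\circ$.

For a polyhedron $Q\subset N_\RR$ put $\eta_Q(c)=-\min_{v\in Q}v(c)$. If $Q$ and $Q'$ have the same tail cone, then $Q$ is a Minkowski summand of $Q'$ if and only if $\eta_{Q'}-\eta_Q$ is convex.

Fix a cone of degrees $\Gamma$. The cone spanned by $\Gamma$ and $S$ is strongly convex. We can therefore fix an integral linear form $c\mapsto|c|$, the \emph{weight}, which is positive on $\Gamma^+$ and on $S\setminus\{0\}$. For each $c$, only finitely many $m\in\Gamma$ satisfy $c-m\in S$.

\subsection{Triangular cones}

\begin{definition}\label{def tri}
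Let $\tau$ be a two-dimensional face of $\sigma$ with rays $\rho,\rho'$. A degree $m\in M$ is \emph{active} on $\tau$ if $\rho(m),\rho'(m)>0$ and the group $M$ is not generated by
\[
\Pi_\tau(m)=\{m\}\cup\{c\in M\mid 0\le\rho(c)<\rho(m),\ 0\le\rho'(c)<\rho'(m)\}.
\]
The cone $\Gamma$ is \emph{triangular} if it has a chain of faces $0=\Gamma_0\subset\dots\subset\Gamma_r=\Gamma$ with the following property: whenever $m\in\Gamma_i\setminus\Gamma_{i-1}$ is active on a face $\tau$, we have $\Gamma_i\subset\RR m+\tau^\perp$. It is \emph{aligned} if one can take $r=1$.
\end{definition}

Alignment is akin to the compatibility condition for two deformation pairs in \cite[Section 3]{FZ}.

\begin{lemma}\label{lem cones}
The hyperplanes $\RR m+\tau^\perp$, with $m$ active on $\tau$, form a finite arrangement. Let $H_1,\dots,H_r$ be relatively open cells of it, each in the closure of the next. Then every cone of degrees spanned by elements of $\bigcup H_i$ is triangular.

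If $X$ is Gorenstein, then $R^*$ and any $m\notin-\sigma^\vee$ span a triangular cone, and every finite subset of $B_G$ spans an aligned cone.
\end{lemma}

\begin{proof}
The map $(\rho,\rho')$ identifies $M/(M\cap\tau^\perp)$ with a sublattice of $\ZZ^2$ of some index $l$. This sublattice has a basis $(l,0),(a,1)$ with $0\le a<l$. Suppose that $\rho(m)>l$ and $\rho'(m)>0$. Then $\Pi_\tau(m)$ contains $M\cap\tau^\perp$, and its image contains $(l,0)$ and an element with second coordinate $1$, namely $(a,1)$ or the image of $m$. So $m$ is not active. By symmetry, active degrees satisfy $1\le\rho(m),\rho'(m)\le l$, which proves finiteness.

For a cone spanned by elements of $\bigcup H_i$, take $\Gamma_i=\Gamma\cap\overline{H_i}$. Then $\Gamma_i\setminus\Gamma_{i-1}\subset H_i$, and a hyperplane of the arrangement which meets $H_i$ contains $\overline{H_i}$.

In the Gorenstein case $\rho-\rho'$ is divisible by $l$, so active degrees satisfy $\rho(m)=\rho'(m)$. Thus $R^*$ lies on all the hyperplanes, and its cell is in the closure of every cell. Both cones in the statement are cones of degrees, since their generators are positive on a common ray of $\sigma$. Finally, a nonnegative combination of elements of $B_G$ can only be active on the cone over an edge of $G$, and there all elements of $B_G$ agree with $R^*$.
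\end{proof}

\begin{example}\label{ex run}
Let $P=\conv\{(0,0),(2,0),(2,1),(0,2)\}$. Its only nontrivial lattice Minkowski decomposition is $P=Q_1+Q_2$, where
\[
Q_1=\conv\{(0,0),(2,0),(0,1)\},\qquad Q_2=\conv\{(0,0),(0,1)\}.
\]
Let $R^*=(0,0,1)$ and $m=(0,-1,1)$. Then $m\in B_G$ for the bottom edge $G$. The cone $\Gamma=\NN R^*+\NN m$ is triangular, with $\Gamma_1=\NN R^*$.
\end{example}

\subsection{Chambers}
From now on $\Gamma$ is triangular, with a fixed chain of faces. Let $L_i\subset M$ be the saturated sublattice generated by $\Gamma_i$, and let $\pi_i:M_\RR\to(M/L_i)_\RR$ be the projection. Choose a rational fan $\Sigma_i$ with support $\pi_i(\sigma^\vee)$ in which the image of every face of $\sigma^\vee$ is a union of cones.

The \emph{chambers} of level $i$ are the preimages in $\sigma^\vee$ of the maximal cones of $\Sigma_i$. We fix one \emph{base chamber} on each level. A \emph{wall} is the preimage $W=C\cap C'$ of a common facet of two maximal cones. It spans a hyperplane containing $L_i$, and its relative interior lies in $\operatorname{int}\sigma^\vee$. Since $\pi_i(\sigma^\vee)$ is convex, the chambers containing a given point are connected through walls containing that point.

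For $m\in\Gamma^+$, call $c\in S$ \emph{$m$-rigid} if $c-m\notin S$, or if $c\in S^\circ$ and $c-m\notin S^\circ$. The next lemma is a chamberwise version of the computation of $T^1$ in \cite{Alt2}, \cite{AS}. It is the only place where triangularity is used.

\begin{lemma}\label{lem rigid}
Let $m\in\Gamma_i\setminus\Gamma_{i-1}$.
\begin{enumerate}
\item If $C$ is a chamber or a wall of level $i$, then the $m$-rigid points of $C$ generate $M\cap\RR C$.
\item Let $C$ be a chamber of level $i$ and let $b$ be a function from $C\cap M$ to an abelian group. Suppose that $b(c+c')=b(c)+b(c')$ whenever $c+c'-m\notin S$, and also whenever $c\in S^\circ$ and $c+c'-m\notin S^\circ$. Then $b$ agrees at all $m$-rigid points of $C$ with a homomorphism defined on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inside its span, $C$ is cut out by rays of $\sigma$ and by forms vanishing on $L_i$. Hence a facet of $C$ whose inner normal is positive on $m$ is defined by a ray $\rho$ of $\sigma$. Let $\mathcal R$ be the set of these rays. It is nonempty, because $-m\in\RR C\setminus C$.

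(1) Take $\rho\in\mathcal R$, and a lattice point $c_1$ in the relative interior of $C$ at lattice distance one from $C\cap\rho^\perp$. Then $c_1\in S^\circ$ and $\rho(c_1)\le\rho(m)$. So $c_1$ and the lattice points of $C\cap\rho^\perp$ are rigid, and they generate $M\cap\RR C$.

(2) For $\rho\in\mathcal R$ let
\[
Z_\rho=\{c\in C\cap M\mid \rho(c)<\rho(m)\}\cup\{c\in C\cap S^\circ\mid\rho(c)=\rho(m)\}.
\]
Every rigid point of $C$ lies in some $Z_\rho$. Indeed, if $c$ lies in none of them, then $c-m\in C$. If moreover $c\in S^\circ$, then $c-(1+\epsilon)m\in C$ for small $\epsilon>0$, and hence $c-m\in S^\circ$.

The function $b$ is additive on $C\cap\rho^\perp\cap M$. Let $n_\rho$ be the homomorphism which agrees with $b$ there and at the point $c_1$ from (1). For $c\in Z_\rho$ we can write $c+f=\rho(c)c_1+f'$ with $f,f'\in C\cap\rho^\perp\cap M$. The hypothesis makes $b$ additive on both sums, so $b=n_\rho$ on $Z_\rho$.

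It remains to see that $n_\rho$ does not depend on $\rho$. The elements of $\mathcal R$ correspond to the vertices of the polyhedron $C^\vee\cap(m=1)$, and these are connected by bounded edges. So let $\rho,\rho'\in\mathcal R$ be such that $F=C\cap\rho^\perp\cap\rho'^\perp$ has codimension two. They span a face $\tau$ of both $\sigma$ and $C^\vee$.

Suppose that $m$ is active on $\tau$. Then $L_i\subset\RR m+\tau^\perp$, so $\pi_i(\sigma^\vee\cap\tau^\perp)$ is a union of nonmaximal cones of $\Sigma_i$. Therefore $\pi_i(F)$ lies in a facet of $\pi_i(C)$. The inner normal of this facet is a nonzero element of $C^\vee\cap F^\perp=\tau$ vanishing on $m$, which is impossible.

Thus $\Pi_\tau(m)$ generates $M$. For $c\in\Pi_\tau(m)$ and a lattice point $f$ sufficiently deep in $F$, both $f$ and $c+f$ lie in $Z_\rho\cap Z_{\rho'}$. Hence $n_\rho=n_{\rho'}$.
\end{proof}

\section{The miniversal deformation}\label{sec mini}

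\subsection{Deformations in a cone of degrees}

\begin{definition}
A \emph{$\Gamma$-deformation} over a commutative ring $A$ is a commutative $A$-algebra $\cA$ with a basis $(e_c)_{c\in S}$ such that $e_0=1$,
\begin{equation}\label{eq mult}
e_ce_{c'}\in e_{c+c'}+\sum_{m\in\Gamma^+,\ c+c'-m\in S}Ae_{c+c'-m},
\end{equation}
and the $e_c$ with $c\in S^\circ$ span an ideal $\cI$. An \emph{isomorphism} is an algebra isomorphism of the form $e_c\mapsto e'_c+\sum_{m\in\Gamma^+}a_m(c)e'_{c-m}$ which respects the ideals. Thus $a_m(c)=0$ when $c$ is $m$-rigid.
\end{definition}

Let $A$ be a local Artinian $\Gamma$-graded $\kk$-algebra with $A_0=\kk$. A torus-equivariant deformation of $\pair$ over $A$ has a basis of homogeneous lifts $e_c$ of the $\chi^c$, chosen in the ideal of the boundary when $c\in S^\circ$. So it is the same thing as a $\Gamma$-deformation in which the coefficient of $e_{c+c'-m}$ in \eqref{eq mult} has degree $m$, taken up to homogeneous isomorphism.

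Let $\widehat A$ be the ring of series $\sum a_c\chi^c$ supported in finitely many translates of $-\Gamma$. In a series supported in $c-\Gamma$, we say that the term $\chi^{c-m}$ has \emph{order} $|m|$. Consider the multiplicative groups
\[
U=\Big\{1+\sum_{m\in\Gamma^+}a_m\chi^{-m}\Big\},\qquad
U_i=\Big\{1+\sum_{m\in\Gamma_i\setminus\Gamma_{i-1}}a_m\chi^{-m}\Big\}.
\]
Since $\Gamma_i$ is a face, deleting the terms with $m\notin\Gamma_i$ is compatible with products. Hence $U=U_1\times\dots\times U_r$.

\subsection{The flat family}
A function from $S$ to an abelian group \emph{has level $i$} if on every chamber of level $i$ it is induced by a homomorphism on $M/L_i$, and this homomorphism is trivial for the base chamber. Given functions $\phi_i:S\to U_i$ of level $i$, for $i=1,\dots,r$, we put
\begin{equation}\label{eq normal}
e_c=\chi^c\phi_1(c)\cdots\phi_r(c),\qquad \cA_\phi=\bigoplus_{c\in S}Ae_c\subset\widehat A.
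\end{equation}
Let $\cB(A)$ be the set of those $\phi=(\phi_i)$ for which $\cA_\phi$ is a $\Gamma$-deformation.

These conditions are explicit polynomial equations over $\ZZ$ in the coefficients of the $\phi_i(c)$. Namely, subtract from $e_ce_{c'}$ multiples of the $e_{c+c'-m}$, in increasing order, until no exponent in $S$ remains. If $c\in S^\circ$, do this with $S^\circ$ in place of $S$. All coefficients of the remainder must vanish. So $\cB$ is an affine scheme over $\ZZ$. Its coordinate ring is $\Gamma$-graded, a coefficient of $\chi^{-m}$ having degree $m$. The origin $\phi=1$ gives $\pair$. The family of pairs over $\cB$ is flat, because $\cA_\phi$ and $\cA_\phi/\cI$ are free.

Put $e^i_c=\chi^c\phi_1(c)\cdots\phi_i(c)$. Truncating \eqref{eq mult} shows that these elements span a $\Gamma_i$-deformation $\cA^i$. It is graded by $M/L_i$, and
\begin{equation}\label{eq pieces}
\cA^i_w=\phi_i(w)\,\cA^{i-1}_w\qquad\text{for }w\in\pi_i(S).
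\end{equation}

Let $W=C\cap C'$ be a wall of level $i$, with primitive normal $d$ nonnegative on $C$. The homomorphisms defining $\phi_i$ on $C$ and $C'$ have quotient $c\mapsto F_W^{d(c)}$ for a unique \emph{wall function} $F_W\in U_i$. The wall functions determine $\phi$. Choose lattice points $c\in C$ and $c'\in C'$ with $d(c)=1$ and $c+c'\in W$. Then $F_W=\phi_i(c)\phi_i(c')/\phi_i(c+c')$, and \eqref{eq mult} gives a finite expression
\begin{equation}\label{eq wall}
F_W=\frac{e^{i-1}_{c+c'}+\sum_m T_{W,m}\,e^{i-1}_{c+c'-m}}{e^{i-1}_c\,e^{i-1}_{c'}}.
\end{equation}
By induction on $i$, the finitely many $T_{W,m}$ generate the coordinate ring. So $\cB$ is of finite type.

\subsection{The proof of universality}

\begin{lemma}\label{lem embed}
Every $\Gamma$-deformation over $A$ has an embedding of algebras $\iota:\cA\to\widehat A$ with $\iota(e_c)\in\chi^cU$.
\end{lemma}

\begin{proof}
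Start with the linear map $\iota(e_c)=\chi^c$. Suppose that $\iota(e_c)\iota(e_{c'})-\iota(e_ce_{c'})$ has no terms of order less than $j$, for all $c,c'$. For $|m|=j$ let $\beta_m(c,c')$ be its coefficient at $\chi^{c+c'-m}$. By associativity, $\beta_m$ is a symmetric $2$-cocycle. It makes $A\times S$ into a cancellative commutative monoid, whose group completion is an extension of $M$ by $A$. This extension splits, so $\beta_m(c,c')=b_m(c)+b_m(c')-b_m(c+c')$ for some $b_m:S\to A$. Subtracting $\sum_{|m|=j} b_m(c)\chi^{c-m}$ from $\iota(e_c)$ removes the error in order $j$. The limit of this process is multiplicative, and it is injective by comparison of leading terms.
\end{proof}

\begin{theorem}\label{th normal}
Every $\Gamma$-deformation over $A$ is isomorphic to $\cA_\phi$ for a unique $\phi\in\cB(A)$.
\end{theorem}

\begin{proof}
\emph{Existence.} By Lemma \ref{lem embed} we may write $e_c=\chi^c\epsilon_1(c)\cdots\epsilon_r(c)$ with some functions $\epsilon_i:S\to U_i$. Define $e^i_c$ and $\cA^i$ by truncation, as above. For $i=1,\dots,r$ in turn, we change the basis and the embedding so that $\epsilon_i$ has level $i$. Only degrees in $\Gamma_i\setminus\Gamma_{i-1}$ will be used, so $\epsilon_1,\dots,\epsilon_{i-1}$ are not affected.

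Suppose that for each chamber $C$ of level $i$ we have a homomorphism $\phi_C:M/L_i\to U_i$ which agrees with $\epsilon_i$ on $C\cap M$ in orders less than $j$. Suppose also that $\phi_{C_0}=1$ for the base chamber $C_0$. For $j=1$ we take all $\phi_C=1$. For $m\in\Gamma_i\setminus\Gamma_{i-1}$ with $|m|=j$, let $b_{m,C}(c)$ be the coefficient of $\chi^{-m}$ in $\epsilon_i(c)/\phi_C(c)$.

Take $c,c'\in C\cap M$ and write $e^{i-1}_ce^{i-1}_{c'}=\sum a_se^{i-1}_s$. Every $s$ which occurs is congruent to $c+c'$ modulo $L_i$. So $s\in C$ and $\phi_C(s)=\phi_C(c)\phi_C(c')$. Therefore, up to terms of higher order,
\[
e^i_ce^i_{c'}-\sum a_se^i_s=\sum_m\big(b_{m,C}(c)+b_{m,C}(c')-b_{m,C}(c+c')\big)\chi^{c+c'-m}.
\]
The left side lies in $\cA^i$, so its terms of highest weight have exponents in $S$. If $c\in S^\circ$, it lies in the ideal, and these exponents are in $S^\circ$. By Lemma \ref{lem rigid}(2), $b_{m,C}$ agrees at the $m$-rigid points with a homomorphism $n_{m,C}:M\to A$.

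Let $W=C\cap C'$ be a wall. On $M\cap\RR W$ the quotient $\phi_{C'}/\phi_C$ equals $1$ in orders less than $j$. So its coefficient at $\chi^{-m}$ is additive there, and it vanishes on $L_i$. On $W\cap M$ this coefficient is $b_{m,C}-b_{m,C'}$. By Lemma \ref{lem rigid}(1) it equals $n_{m,C}-n_{m,C'}$ on all of $M\cap\RR W$. Consequently $n_{m,C}|_{L_i}$ does not depend on $C$, and
\[
a_m(c)=b_{m,C}(c)-n_{m,C}(c)
\]
does not depend on the chamber $C$ containing $c$.

Since $a_m$ vanishes at the $m$-rigid points, we may replace $e_c$ by $e_c-\sum_ma_m(c)e_{c-m}$. Now $b_{m,C}=n_{m,C}$. Choose a homomorphism $\gamma:M\to U_i$ with $\gamma(c)=1-\sum_mn_{m,C_0}(c)\chi^{-m}$ up to higher order. Compose the embedding with the automorphism $\chi^c\mapsto\chi^c\gamma(c)$ of $\widehat A$. This replaces $n_{m,C}$ by $n_{m,C}-n_{m,C_0}$, which vanishes on $L_i$. As $M/L_i$ is free, these terms can be absorbed into $\phi_C$. This completes the step from $j$ to $j+1$. The process converges, since step $j$ changes nothing in lower orders and each basis element is modified only finitely often.

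\emph{Uniqueness.} Let $\psi:\cA_\phi\to\cA_{\phi'}$ be an isomorphism. Suppose that $\phi=\phi'$ and $\psi(e_c)=e_c$ in orders less than $j$. Take $m\in\Gamma_i\setminus\Gamma_{i-1}$ with $|m|=j$, and let $n(c)$ be the coefficient of $\chi^{c-m}$ in $\psi(e_c)-e_c$. Since $\psi$ is multiplicative, $n$ is additive. At the $m$-rigid points, $n(c)$ equals the coefficient of $\chi^{-m}$ in $\phi'_i(c)/\phi_i(c)$, which is a function of level $i$. Lemma \ref{lem rigid}(1), applied to the base chamber, gives $n=0$. Applied to the other chambers, it shows that this coefficient vanishes everywhere. By induction $\phi=\phi'$.
\end{proof}

\subsection{The Kodaira--Spencer map and obstructions}
From now on $\cB$ denotes the base change to $\kk$.

\begin{corollary}\label{cor mini}
The family over $\cB$ is universal among equivariant deformations of $\pair$ with parameters of degrees in $\Gamma^+$. Its Kodaira--Spencer map is an isomorphism
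\[
T_0\cB\to\bigoplus_{m\in\Gamma^+}T^1_{\pair}(-m),
\]
and it does not extend to a larger base with the same tangent space.
\end{corollary}

\begin{proof}
For a homogeneous deformation, all choices in Lemma \ref{lem embed} and Theorem \ref{th normal} can be made homogeneous. This gives the first claim. Applying it to $\kk[\epsilon]/(\epsilon^2)$ with $\deg\epsilon=m$ gives the second.

Write $\cB=\spec\kk[T]/J$, with homogeneous variables and $J\subset(T)^2$. Let $\ell$ be a nonzero linear form on $J/(T)J$, with kernel $J'/(T)J$. Extending the family over $\kk[T]/J'$ amounts to solving linear equations for corrections to the structure constants, and these equations split by degree. So if an extension exists, we may assume that $\ell$ and the extension are homogeneous. By Theorem \ref{th normal}, its classifying map is a graded section of $\kk[T]/J'\to\kk[T]/J$. This section is surjective because $J\subset(T)^2$, which contradicts $J'\ne J$.
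\end{proof}

The last two properties are miniversality in the sense of \cite{Fil1}, so Theorem \ref{th main}(1) is proved. If $X$ is Gorenstein, the family is also versal for $X$ in these degrees, since the equation $\chi^{R^*}$ of the boundary can always be lifted.

\section{Minkowski towers}\label{sec towers}

\subsection{The definition}
For a finite set $I=I_1\sqcup\dots\sqcup I_r$ put
\[
M_i=M\oplus\bigoplus_{\alpha\in I_1\cup\dots\cup I_i}\ZZ[\alpha].
\]
Functions on $M$ or $S$, and classes modulo $L_j$, are evaluated on elements of $M_i$ through their $M$-component. A subset of $M_i$ is a \emph{box} if, for every $j\le i$, elements with the same class modulo $L_j$ have the same $I_j$-coordinates. In particular, the elements of a box have distinct $M$-components.

A \emph{tower} $D$ consists of such a set $I$ and, for each $\alpha\in I_i$, of
\begin{itemize}
\item a nonzero convex function $\eta_\alpha:S\to\ZZ$ of level $i$;
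\item a finite box $\Delta_\alpha\subset M_{i-1}$, strictly containing $\{0\}$, whose nonzero elements have $M$-components in $-(\Gamma_i\setminus\Gamma_{i-1})$.
\end{itemize}
Thus $\eta_\alpha=\eta_{Q_\alpha}$ for a lattice polyhedron $Q_\alpha\subset L_i^\perp$ with tail cone $\sigma\cap L_i^\perp$. The base chamber only fixes a translate of $Q_\alpha$. We identify towers which differ by a renaming of the indices.

The \emph{closure} of $Y\subset M_i$ is the smallest set $\overline Y\subset M_i$ that contains $Y$ and obeys the rule
\[
\mu+\Delta_\alpha\subset\overline Y\ \Longrightarrow\ \mu+[\alpha]\in\overline Y\qquad(\alpha\in I_1\cup\dots\cup I_i).
\]
Put $\xi_i(c)=c+\sum_{\alpha\in I_1\cup\dots\cup I_i}\eta_\alpha(c)[\alpha]$, and let $S_i$ and $S_i^\circ$ be the closures of $\xi_i(S)$ and $\xi_i(S^\circ)$. Then $S_0=S$ and
\begin{equation}\label{eq cayley}
S_i=\Big\{\mu+\sum_{\alpha\in I_i}(\eta_\alpha(\mu)+\delta_\alpha)[\alpha]\ \Big|\ \delta_\alpha\in\NN,\ \ \mu+\sum_{\alpha\in I_i}\delta_\alpha\Delta_\alpha\subset S_{i-1}\Big\},
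\end{equation}
where $\delta\Delta$ is the sum of $\delta$ copies of $\Delta$. Indeed, the rule preserves classes modulo $L_i$, so it produces all these elements, and the right side obeys the rule. The same formula relates $S_i^\circ$ to $S^\circ_{i-1}$.

Let $\sigma_i$ be the cone of real linear forms on $M_i$ which are nonnegative on $S_i$. So $\sigma_0=\sigma$. For a linear form $v$ and a bounded set $\Delta\ni0$, put $\deg_v\Delta=-\min v(\Delta)\ge0$.

\begin{definition}\label{def tower}
A tower is a \emph{Minkowski tower} if, for every $i\ge1$ and every $v\in\sigma_{i-1}$,
\[
\sum_{\alpha\in I_i}(\deg_v\Delta_\alpha)\,Q_\alpha\quad\text{is a Minkowski summand of}\quad\sigma_{i-1}\cap(v+L_i^\perp).
\]
\end{definition}

\begin{lemma}\label{lem mink}
A tower is a Minkowski tower if and only if $\xi_r(S)+\xi_r(S)\subset S_r$. In this case also $\xi_r(S^\circ)+\xi_r(S)\subset S_r^\circ$.
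\end{lemma}

\begin{proof}
Closure commutes with translation. So the first inclusion says that $S_r$ is a monoid, and then so are its projections $S_i$.

Assume inductively that $S_{i-1}$ is the set of lattice points of a rational polyhedral cone, which is then $\sigma_{i-1}^\vee$. By \eqref{eq cayley}, $S_i$ is a monoid if and only if
\begin{equation}\label{eq convex}
\mu+\mu'+\sum_{\alpha\in I_i}\big(\eta_\alpha(\mu)+\eta_\alpha(\mu')-\eta_\alpha(\mu+\mu')\big)\conv\Delta_\alpha\subset\sigma_{i-1}^\vee
\end{equation}
for all $\mu,\mu'\in S_{i-1}$, or equivalently for all $\mu,\mu'\in\sigma_{i-1}^\vee$. Formula \eqref{eq cayley} also describes $S_i$ as the set of lattice points of a finite union of rational polyhedral cones. If $S_i$ is a monoid, this union is convex, and the induction continues.

For $v\in\sigma_{i-1}$ and $w\in\pi_i(\sigma^\vee)$, let $\psi_v(w)\ge0$ be the minimum of $v$ on the fibre of $\sigma_{i-1}^\vee$ over $w$. By linear programming duality, $\psi_v=\eta_{Q}$ for $Q=(\sigma_{i-1}\cap(v+L_i^\perp))-v$. The left side of \eqref{eq convex} lies over the class of $\mu+\mu'$. Applying $v$, and minimizing over $\mu$ and $\mu'$ in their fibres, we see that \eqref{eq convex} implies the subadditivity of
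\[
\theta_v=\psi_v-\sum_{\alpha\in I_i}(\deg_v\Delta_\alpha)\eta_\alpha.
\]
Conversely, if $\theta_v$ is subadditive, then $v$ is nonnegative on the left side of \eqref{eq convex}. Thus \eqref{eq convex} is equivalent to the convexity of all $\theta_v$, which is the condition of Definition \ref{def tower}.

For the last claim, extend each $v\in N_\RR$ to a linear form $\tilde v$ on $M_r$ by the recursion $\tilde v([\alpha])=\min\tilde v(\Delta_\alpha)\le0$. Let $V_i$ be the set of $v\ne0$ with $\tilde v\ge0$ on $S_i$. For $v\in V_r$, the function $\tilde v\circ\xi_r=v+\sum\tilde v([\alpha])\eta_\alpha$ is concave and nonnegative on $\sigma^\vee$. It is not zero, because $v\neq0$ and the $\eta_\alpha$ are convex and nonlinear. So it is positive on $S^\circ$. It therefore suffices to show that every $\mu\in S_i\setminus S_i^\circ$ satisfies $\tilde v(\mu)=0$ for some $v\in V_i$.

This is clear for $i=0$. For $i>0$ write $\mu=\mu'+\sum(\eta_\alpha(\mu')+\delta_\alpha)[\alpha]$ as in \eqref{eq cayley}. Some element of $\mu'+\sum\delta_\alpha\Delta_\alpha$ is not in $S_{i-1}^\circ$, so it is annihilated by $\tilde v$ for some $v\in V_{i-1}$. If $v\in L_i^\perp$, then $\tilde v=v$ on $M_i$ and we are done. Otherwise, \eqref{eq cayley} shows that $\tilde v\ge\theta_{\tilde v}$ on $S_i$, with equality at $\mu$. By convexity there is $n\in L_i^\perp$ with $n\le\theta_{\tilde v}$ and equality at $\mu$. The extension of $v-n\ne0$ to $M_i$ is $\tilde v-n$, so $v-n$ is as required.
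\end{proof}

\subsection{The family of a tower}
Given series $h_\alpha$, we write $h^\mu=\chi^c\prod h_\alpha^{k_\alpha}$ for $\mu=c+\sum k_\alpha[\alpha]$, and call this a \emph{monomial}. The \emph{span} of a subset of $M_i$ is the linear span of its monomials.

Let $D$ be a Minkowski tower, and let $\bA^D$ be the affine space over $\kk$ with coordinates $t_{\alpha,\mu}$, where $\mu\in\Delta_\alpha\setminus\{0\}$. Define recursively
\begin{equation}\label{eq family}
h_\alpha=1+\sum_{\mu\in\Delta_\alpha\setminus\{0\}}t_{\alpha,\mu}h^\mu\in U_i\quad(\alpha\in I_i),\qquad
\phi_i(c)=\prod_{\alpha\in I_i}h_\alpha^{\eta_\alpha(c)}.
\end{equation}
The $\eta_\alpha$ are convex and nonlinear. Hence each wall function of level $i$ is a product of nonnegative powers of the $h_\alpha$ with $\alpha\in I_i$, and each of these $h_\alpha$ occurs in some wall function.

\begin{proposition}\label{prop family}
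Formula \eqref{eq family} defines a finite morphism $g_D:\bA^D\to\cB$.
\end{proposition}

\begin{proof}
By \eqref{eq family}, a set and its closure have the same span. Since $e_c=h^{\xi_r(c)}$, Lemma \ref{lem mink} shows that $\phi$ is a point of $\cB$. The morphism is graded, if $t_{\alpha,\mu}$ has degree minus the $M$-component of $\mu$. So it is finite once the preimage of the origin is a single point.

Suppose that $\phi=1$ over some field, and that $h_\beta=1$ for all $\beta$ of level less than $i$. Then each $h_\alpha$ with $\alpha\in I_i$ is a Laurent polynomial dividing a wall function $F_W=1$. Hence $h_\alpha=1$. The elements of $\Delta_\alpha$ have distinct $M$-components, so all $t_{\alpha,\mu}$ vanish.
\end{proof}

We denote the image of $g_D$ by $Z_D$. It is closed and irreducible.

\subsection{The tower of a fibre}
It will be important that the field in the next statement need not be algebraically closed.

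\begin{proposition}\label{prop fibre}
Let $K\supset\kk$ be a field and $\phi\in\cB(K)$. There are a canonical Minkowski tower $D=D(\phi)$ and a point $t\in\bA^D(K)$ with $g_D(t)=\phi$.
\end{proposition}

\begin{proof}
\emph{Step 1: the factors.} We construct $I_i$ and the $h_\alpha\in U_i$ by induction on $i$. Let $E_i\subset\widehat K$ be the span of $M_i$. It will be a localization of $E_0=K[M]$ at elements of $K[L_i]$, and hence a factorial ring graded by $M/L_i$.

By \eqref{eq wall}, the wall functions of level $i$ lie in $E_{i-1}$. Order the group $M/L_{i-1}$ so that the classes of elements of $\Gamma_i\setminus\Gamma_{i-1}$ are positive. The highest homogeneous component of $F_W$ is $1$. So the highest component of each prime factor is a unit, and we normalize it to be $1$. Let $h_\alpha$, $\alpha\in I_i$, be the distinct normalized prime factors of these wall functions. Then $\phi_i=\prod h_\alpha^{\eta_\alpha}$, with $\eta_\alpha$ nonzero and of level $i$. It is convex, since its bend along $W$ is the multiplicity of $h_\alpha$ in $F_W$.

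Let $v\in N$ be nonnegative on $\Gamma_i$. The maximum of $v$ on the exponents of a series in $E_{i-1}$ is additive under products. It is $0$ for $F_W$ and nonnegative for each $h_\alpha$, so it is $0$ for each $h_\alpha$. Hence $h_\alpha$ is supported in $-\Gamma_i$, and $h_\alpha\in U_i$. The ring $E_i=E_{i-1}[h_\alpha^{-1}\mid\alpha\in I_i]$ is therefore of the stated form.

\emph{Step 2: the boxes.} We expand each nonzero $f\in E_i$ canonically in monomials. For $i=0$ this is the usual expansion. For $i>0$, split $f$ into its components for the grading by $M/L_i$. Write each component as $f'\prod_{\alpha\in I_i}h_\alpha^{k_\alpha}$, with $f'\in E_{i-1}$ divisible by none of these $h_\alpha$, and expand $f'$. The set $\supp f\subset M_i$ of exponents which occur is a box.

For $\alpha\in I_i$ put $\Delta_\alpha=\supp h_\alpha\subset M_{i-1}$. Its $M$-components lie in $-\Gamma_i$, since otherwise one of maximal weight outside $-\Gamma_i$ would survive in the series $h_\alpha$. The part of $h_\alpha$ of class $0$ modulo $L_{i-1}$ is $1$. So we have a tower, and the coefficients of the expansions give a point $t$ satisfying \eqref{eq family}.

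\emph{Step 3: the Minkowski condition.} We prove by induction on $i$ that, for nonzero $f_1,\dots,f_p\in E_i$,
\begin{equation}\label{eq content}
f_1\cdots f_p\in\cA^i\quad\Longrightarrow\quad\supp f_1+\dots+\supp f_p\subset S_i.
\end{equation}
Applied to $e_ce_{c'}$, this finishes the proof by Lemma \ref{lem mink}.

The weight filtration of $\cA^i$ has associated graded ring $K[S]$. This is a normal Noetherian domain, and hence so is $\cA^i$. Its fraction field is $K(M)$. Indeed, for $l\in L_j$ and $j\le i$ we have $e^i_{c+l}/e^i_c\in\chi^lK(L_{j-1})$. So the fraction field contains $K(L_1),\dots,K(L_i)$ in turn, and then every $\chi^c$.

We now use the argument behind Kronecker's theorem on the content of a product. For a valuation $\nu$ of $K(M)$, let $\nu^*(f)$ be the minimum of $\nu$ on the $M/L_i$-homogeneous components of $f\in E_i$. By Gauss's lemma, $\nu^*$ is additive under products. If $\nu\ge0$ on $\cA^i$, then $\sum_j\nu^*(f_j)=\nu^*(\prod f_j)\ge0$, because $\cA^i$ is graded. By normality, every product of homogeneous components, one from each $f_j$, lies in $\cA^i$. So we may assume that the $f_j$ are homogeneous. This settles the case $i=0$.

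For $i>0$ write $f_j=f'_j\prod h_\alpha^{k_{j\alpha}}$ as in Step 2, and let $w$ be the degree of $\prod f_j$. Put $\delta_\alpha=\sum_jk_{j\alpha}-\eta_\alpha(w)$. By \eqref{eq pieces},
\[
\prod_jf_j'\cdot\prod_{\alpha\in I_i}h_\alpha^{\delta_\alpha}\in\cA^{i-1}\subset E_{i-1}.
\]
The prime $h_\alpha$ divides no $f'_j$, so $\delta_\alpha\ge0$. The induction hypothesis, applied to the $f'_j$ and to $\delta_\alpha$ copies of each $h_\alpha$, gives $\sum\supp f'_j+\sum\delta_\alpha\Delta_\alpha\subset S_{i-1}$. Now \eqref{eq content} follows from \eqref{eq cayley}.
\end{proof}

\section{Irreducible components of the reduced base}\label{sec comp}

Since $\cB$ is positively graded, its components correspond to those of its completion at the origin.

\subsection{Triangular cones}

\begin{theorem}\label{th affine}
For every irreducible component $Z$ of $\cB_{\rm red}$ there is a Minkowski tower $D$ such that $g_D:\bA^D\to Z$ is the normalization.
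\end{theorem}

\begin{proof}
Apply Proposition \ref{prop fibre} to the generic point of $Z$, with $K=\kk(Z)$. Then $Z\subset Z_D$, so $Z=Z_D$. The point $t$ is a rational section of the finite surjection $\bA^D\to Z$, which is therefore birational.
\end{proof}

To obtain a bijection we must decide when one $Z_D$ contains another.

\begin{definition}\label{def order}
A tower is \emph{split} if each $\Delta_\alpha$ either contains two linearly independent vectors or equals $\{0,\mu\}$ with $\mu$ primitive.

For towers $D,D'$ we write $D\le D'$ if there is a homomorphism $\lambda:M'_r\to M_r$ with the following properties. It is the identity on $M$. It sends each $[\alpha']$, $\alpha'\in I'_i$, to a nonnegative combination of the $[\alpha]$ with $\alpha\in I_i$. Finally, with closures taken in $M_r$,
\[
\lambda\circ\xi'_r=\xi_r\qquad\text{and}\qquad\lambda([\alpha'])\in\overline{\lambda(\Delta_{\alpha'})}\quad\text{for all }\alpha'\in I'.
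\]
\end{definition}

\begin{lemma}\label{lem generic}
Let $\operatorname{char}\kk=0$, let $D$ be a Minkowski tower, and consider \eqref{eq family} over an algebraic closure $K$ of $\kk(\bA^D)$. Let $E_i$ be the $K$-span of $M_i$. Then $D$ is split if and only if each $h_\alpha$, $\alpha\in I_i$, is prime in $E_{i-1}$. In this case:
\begin{enumerate}
\item $D=D(\phi)$;
\item if $h^\mu$ lies in the span of a box $Y\subset M_i$, where $\mu\in M_i$, then $\mu\in\overline Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the factors of level less than $i$ are prime. Those of the same level are not associate, since they are normalized and have independent coefficients. So $E_{i-1}$ is a localization of $K[M]$ with unit group $K^\times\times M_{i-1}$. We use the grading by $M/L_{i-1}$, in which the nonzero elements of $\Delta_\alpha$, $\alpha\in I_i$, have nonzero degree. There are three cases.

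Suppose that $\mu,\mu'\in\Delta_\alpha$ are linearly independent. An algebraic relation between $h^\mu$ and $h^{\mu'}$ could be taken homogeneous, and would then make a nontrivial monomial in them constant. So they are algebraically independent. Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou} states that, in characteristic zero, a morphism from a geometrically integral variety to an affine space with image of dimension at least two pulls the generic hyperplane back to a geometrically integral scheme. Hence $h_\alpha$ is prime.

Suppose that $\Delta_\alpha=\{0,\mu\}$ with $\mu$ primitive. Write $h^\mu=ay^n$, where $n\geq1$, the character $y$ has primitive degree, and $a$ is a unit of degree zero. Then $a$ is not a $p$-th power for any prime $p\mid n$. Over a field containing $K$, a binomial $y^n-b$ is irreducible when $b$ is not such a power \cite[Theorem VI.9.1]{Lang}. So $h_\alpha=1+tay^n$ is prime.

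In the remaining case $h_\alpha$ is a polynomial of degree at least two in one monomial, and it is not prime.

For (1) and (2), let $K_0$ be the field generated over $\kk$ by the coordinates of level less than $i$. The monomials of $M_{i-1}$ are defined over $K_0$, and the coordinates of level $i$ are algebraically independent over $K_0$.

(1) The $h_\alpha$ are the normalized prime factors of the wall functions. Let $\beta\in I_j$ with $j<i$. If $h_\beta$ divided a combination of monomials of $M_{j-1}$ whose coefficients are linearly independent over $K_0$, it would divide each of these monomials. But they are units. Hence \eqref{eq family} is the canonical expansion of $h_\alpha$.

(2) We use induction on $i$, the case $i=0$ being clear. We may assume that all elements of $Y$ have the class of $\mu$ modulo $L_i$. After a translation we have $Y\subset M_{i-1}$ and $\mu=\mu'+\sum_{\alpha\in I_i}\delta_\alpha[\alpha]$ with $\mu'\in M_{i-1}$. Then $h^\mu\in E_{i-1}$, so $\delta_\alpha\ge0$. Expand $h^\mu$ as a polynomial in the coordinates of level $i$. Each coefficient lies in the span of $Y$. These coefficients are positive integer multiples of the monomials of $\mu'+\sum\delta_\alpha\Delta_\alpha$, and all these monomials occur. By induction this set lies in $\overline Y$, and hence so does $\mu$.
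\end{proof}

\begin{theorem}\label{th towers}
Let $\operatorname{char}\kk=0$. On split Minkowski towers, $\le$ is a partial order, and $Z_D\subset Z_{D'}$ if and only if $D\le D'$. The map $D\mapsto Z_D$ is a bijection from the maximal split Minkowski towers to the irreducible components of $\cB_{\rm red}$.
\end{theorem}

\begin{proof}
Suppose that $D\le D'$, and take a point of $\bA^D$. Put $h'_{\alpha'}=h^{\lambda([\alpha'])}$. This series has constant term $1$ and lies in the span of the monomials $h^{\lambda(\mu)}=h'^\mu$, $\mu\in\Delta_{\alpha'}$. So we obtain a point of $\bA^{D'}$. It has the same image in $\cB$, because $\lambda\circ\xi'_r=\xi_r$.

Conversely, let $Z_D\subset Z_{D'}$. The point $\phi$ of Lemma \ref{lem generic} lifts to $\bA^{D'}(K)$, giving series $h'_{\alpha'}$. By induction on the level $i$ of $\alpha'$, the series $h'_{\alpha'}$ lies in $E_{i-1}\cap U_i$ and divides a wall function. It is therefore a product of primes $h_\alpha$, $\alpha\in I_i$. This defines $\lambda$, and comparing the two expressions for $e_c$ gives $\lambda\circ\xi_r'=\xi_r$. The monomial $h^{\lambda([\alpha'])}$ lies in the span of the box $\lambda(\Delta_{\alpha'})$. So $D\le D'$ by Lemma \ref{lem generic}(2).

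By Lemma \ref{lem generic}(1), $Z_D$ determines $D$. Thus $\le$ is a partial order, and it remains to show that every component $Z$ equals $Z_D$ for a split $D$. Apply Proposition \ref{prop fibre} to the generic point of $Z$ over an algebraic closure of $\kk(Z)$. Then $Z=Z_D$. Since $g_D$ is finite, $t$ lies over the generic point of $\bA^D$. The $h_\alpha$ are prime by construction, so $D$ is split by Lemma \ref{lem generic}.
\end{proof}

\subsection{Aligned cones}
Now let $r=1$, and let $\kk$ be arbitrary. Consider the lattice polyhedra in $\Gamma^\perp$ with tail cone $\sigma\cap\Gamma^\perp$, up to translation. Such a polyhedron is \emph{indecomposable} if it is not the tail cone and is not a sum of two such polyhedra other than the tail cone. We translate each $Q$ so that $\eta_Q$ vanishes on the base chamber, whenever it is linear there.

\begin{definition}\label{def fib}
A \emph{fibrewise Minkowski decomposition} $\Delta$ of $\sigma$ assigns to each indecomposable $Q$ a polytope $\Delta_Q\ni0$ with vertices in $-\Gamma$, equal to $\{0\}$ for almost all $Q$, such that
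\[
\sum_Q(\deg_v\Delta_Q)\,Q\quad\text{is a Minkowski summand of}\quad\sigma\cap(v+\Gamma^\perp)\quad\text{for all }v\in\sigma.
\]
We order these decompositions by inclusion of all the $\Delta_Q$.
\end{definition}

If $\Delta_Q\ne\{0\}$, then $\deg_v\Delta_Q>0$ for some $v\in\sigma$. The function $\psi_v$ from the proof of Lemma \ref{lem mink} is linear on the chambers, because its domains of linearity are images of faces of $\sigma^\vee$. So $\eta_Q$ is linear on the chambers too. Hence the pairs $(\eta_Q,\Delta_Q\cap M)$ with $\Delta_Q\ne\{0\}$ form a Minkowski tower, which we also denote by $\Delta$.

\begin{theorem}\label{th aligned}
The map $\Delta\mapsto Z_\Delta$ is a bijection from the maximal fibrewise Minkowski decompositions to the irreducible components of $\cB_{\rm red}$. For maximal $\Delta$, the morphism $g_\Delta$ is the normalization, and $\dim Z_\Delta=\sum_Q(\#(\Delta_Q\cap M)-1)$. Moreover, the following are equivalent:
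\begin{enumerate}
\item $Z_\Delta$ is smooth;
\item $Z_\Delta$ is normal;
\item for each $m\in\Gamma^+$, the functions $\eta_Q:S\to\kk$ with $-m\in\Delta_Q$ are linearly independent.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $\Delta\le\Delta'$ implies $Z_\Delta\subset Z_{\Delta'}$. For the converse, let $(h_Q)$ be a geometric generic point of $\bA^\Delta$. These Laurent polynomials are squarefree and pairwise coprime. Indeed, a nonzero $\Delta_Q$ contains a primitive vector $\mu$, and there is an invariant derivation $\vartheta$ with $\vartheta\chi^\mu=\chi^\mu$. At any point of the torus, the equations $h_Q=\vartheta h_Q=0$ have codimension at least two in the space of coefficients. So do the equations $h_Q=h_{Q'}=0$. For generic coefficients, neither system is therefore satisfied along a divisor.

Suppose that $(h'_Q)$ is a point of $\bA^{\Delta'}$ with the same image. For every prime Laurent polynomial $p$ we have
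\[
\sum_Q\ord_p(h_Q)\,\eta_Q=\sum_Q\ord_p(h'_Q)\,\eta_Q.
\]
The left side is zero or a single $\eta_Q$. By indecomposability the orders agree, so $h_Q=h'_Q$ and $\Delta_Q\subset\Delta'_Q$. Thus $Z_\Delta\subset Z_{\Delta'}$ if and only if $\Delta\le\Delta'$.

Now let $D$ be any Minkowski tower. Write $Q_\alpha=\sum_Qn_{\alpha Q}Q$ with indecomposable summands, and put $\Delta_Q=\sum_\alpha n_{\alpha Q}\conv\Delta_\alpha$. This is a fibrewise Minkowski decomposition, and $h_Q=\prod_\alpha h_\alpha^{n_{\alpha Q}}$ factors $g_D$ through $g_\Delta$. So the generic point of any component $Z$ lifts to a $\kk(Z)$-point of some $\bA^\Delta$. As in Theorem \ref{th affine}, $Z=Z_\Delta$ and $g_\Delta$ is the normalization. This proves the bijection and the dimension formula.

It follows that (1) and (2) both say that $g_\Delta$ is a closed embedding. As $g_\Delta$ is graded, this holds exactly when its differential at the origin is injective. The coefficient of $\chi^{-m}$ in $\phi_1(c)$ has linear part $\sum_Q\eta_Q(c)t_{Q,-m}$, so this is condition (3).
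\end{proof}

This completes the proof of Theorem \ref{th main}.

\subsection{The Gorenstein case}

\begin{corollary}\label{cor gor}
Let $X$ be Gorenstein, and let $\Gamma$ be spanned by a nonempty finite subset of $B_G$. Over any field, the components of $\cB_{\rm red}$ are in bijection with the maximal lattice Minkowski decompositions of $G$.

Write such a decomposition as $G=\sum a_QQ$, with distinct indecomposable summands and $a_Q\ge1$, and let $g$ be a vertex of $G$. The corresponding component has dimension $\sum_Q\#\{m\in\Gamma^+\mid g(m)\le a_Q\}$. It is smooth if and only if the $\eta_Q$ are linearly independent over $\kk$ modulo linear functions.
\end{corollary}

\begin{proof}
Let $m_1,\dots,m_p\in B_G$ span $\Gamma$. For $v\in\sigma$ put $\kappa=\max(0,v(m_1),\dots,v(m_p))$. If $\kappa=v(m_j)>0$, then $\sigma\cap(m_j=\kappa)=\kappa G+(\sigma\cap m_j^\perp)$. Since $G$ is parallel to $\Gamma^\perp$, we obtain
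\begin{equation}\label{eq slice}
\sigma\cap(v+\Gamma^\perp)=\kappa G+\big(\sigma\cap(v-\kappa g+\Gamma^\perp)\big).
\end{equation}
For $v=g$ this is $G+T$, where $T=\sigma\cap\Gamma^\perp$.

Suppose that $G+T=Q+Q'$, with summands having tail cone $T$. The faces $Q_0,Q_0'$ on which $R^*$ is minimal satisfy $Q_0+Q_0'=G$. Comparing support functions gives $Q=Q_0+T$ and $Q'=Q'_0+T$. So the lattice decompositions of $G+T$ are those of $G$.

Given a maximal decomposition $G=\sum a_QQ$, put $\Delta_Q=\conv\{-m\mid m\in\Gamma,\ g(m)\le a_Q\}$. Then $\deg_v\Delta_Q=a_Q\kappa$, so this is a fibrewise decomposition by \eqref{eq slice}. Different maximal decompositions of $G$ give incomparable ones. Conversely, for any fibrewise decomposition $\Delta'$, the sum $\sum(\deg_g\Delta'_Q)Q$ is a lattice summand of $G+T$. Completing it to a maximal decomposition shows that $\Delta'$ is contained in one of the above. Now apply Theorem \ref{th aligned}, noting that $-m_1$ lies in every nonzero $\Delta_Q$.
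\end{proof}

\begin{example}\label{ex hex}
Let $H$ be the sum of the three primitive segments $J_1,J_2,J_3$ with directions $(1,0)$, $(0,1)$, $(1,1)$. This hexagon is also the sum of two unimodular triangles $T_+,T_-$. Take $P=G=2H$ and $\Gamma=\NN R^*$. The maximal decompositions are
\[
2T_++2T_-,\qquad 2J_1+2J_2+2J_3,\qquad T_++T_-+J_1+J_2+J_3.
\]
The first two give components isomorphic to $\bA^4$ and $\bA^6$. The third component has normalization $\bA^5$, but it is not normal, because $T_++T_-=J_1+J_2+J_3$. For isolated Gorenstein singularities, by contrast, all reduced components are smooth \cite{Alt1}.
\end{example}

\begin{example}\label{ex two}
We return to Example \ref{ex run} and compute the points of $\cB$ over an algebraically closed field $K$. Write $\chi^{(a,b,k)}=y^ax^bu^k$, so that $\chi^{-m}=x/u$. By Corollary \ref{cor gor}, applied to $\Gamma_1$, there are $z_1,z_2\in K$ with
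\[
\cA^1=\bigoplus_{a,b\in\ZZ}y^ax^b(u-z_1)^{\max(0,-2a,-b)}(u-z_2)^{\max(0,-b)}K[u].
\]
Level two has the single wall $a=0$. Its wall function is $F=1+\sum_{p\ge1}T_px^p$, with $T_p\in u^{-p}K[[u^{-1}]]$. Grade $\cA^1$ by $a$. Since $\cA^1_{\pm a}=(\cA^1_{\pm1})^a$ for $a\ge1$, the only condition on $F$ is $F\cA^1_1\cA^1_{-1}\subset\cA^1_0$.

This says that each $T_p$ is a rational function whose only possible pole is $z_1$. The order of the pole is at most $\min(2,p)$ if $z_1\ne z_2$, and at most $2$ if $z_1=z_2$. Hence
\[
F=1+\frac{t_0x}{(u-z_1)^2}+\frac{t_1x}{u-z_1}+\frac{t_2x^2}{(u-z_1)^2},\qquad t_0(z_1-z_2)=0.
\]
So $\cB_{\rm red}$ has two components of dimension four, although $P$ and $G$ each have only one maximal Minkowski decomposition. The tower of the component $t_0=0$ begins with $P=Q_1+Q_2$. The tower of the component $z_1=z_2$ begins with the undecomposed polygon $P$.
\end{example}

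\end{document}
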